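\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}

\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\G{\mathbb{G}}
\def\N{\mathbb{N}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}\def\hZ{\widehat{\mathbb{Z}}}
\def\sO{\mathcal{O}}\def\sS{\mathcal{S}}\def\sZ{\mathcal{Z}}
\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}
\def\bn{\mathbf{n}}\def\ba{\mathbf{a}}\def\bv{\mathbf{v}}
\def\be{\mathbf{e}}\def\bq{\mathbf{q}}\def\bu{\mathbf{u}}
\def\bL{\mathbf{L}}
\def\la{\lambda}\def\La{\Lambda}\def\PrePer{\mathrm{PrePer}}

\begin{document}
\title[Recurrence sets of arbitrary rank]{Recurrence sets of arbitrary rank for polynomials and rational maps}
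\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the set of $(n_1,\dots,n_r)$ for which the equations $f_1^{n_1}(\la)=\dots=f_r^{n_r}(\la)=c(\la)$ have a solution. For polynomials we determine when $S$ is semi-linear, in every rank $r$ and with no hypothesis on the degrees. It is always semi-linear if at most one $f_i$ has degree one, which extends a theorem of Zhang for $r=2$. For rational maps we prove that $S$ meets the diagonal, and every other ray, in a finite union of arithmetic progressions. When all $f_i$ have degree at least two, we give a necessary and sufficient condition for $S$ to be semi-linear. This answers both parts of a question of Zhang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Theorems of Yang--Zhong and Zhang}
Put $\N=\Z_{\geq0}$. For self-maps we write $fg$ for $f\circ g$ and $f^n$ for the $n$-th iterate. A subset of $\N^r$ is \emph{semi-linear} if it is a finite union of sets $\ba+\N\bv_1+\dots+\N\bv_s$ with $\ba,\bv_j\in\N^r$. For $r=1$ these are the finite unions of arithmetic progressions, a singleton counting as a progression. Our starting point is the following pair of results, \cite[Theorem~1.14]{YZ26} and \cite[Theorem~1.5]{Zha26}.

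\begin{Thm}[Yang--Zhong, Zhang]\label{known}
Let $f,g\in\C[z]\setminus\C$ and $c\in\C[z]$. Let $S$ be the set of $(m,n)\in\N^2$ such that $f^m(\la)=g^n(\la)=c(\la)$ for some $\la\in\C$.
\begin{enumerate}
\item The set $\{n\colon(n,n)\in S\}$ is semi-linear.
\item If $\max(\deg f,\deg g)\geq2$, then $S$ is semi-linear.
\end{enumerate}
\end{Thm}

We treat any number of maps, on any of the complex curves $X=\A^1$, $\G_m$, $\P^1$. The endomorphisms of these curves are the polynomials, the monomials $az^k$ with $k\in\Z$, and the rational maps. Constant maps have degree $0$.

\begin{Def}
A \emph{system of rank $r$} on $X$ consists of non-constant endomorphisms $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$, and an endomorphism $c$. A \emph{solution} for $\bn\in\N^r$ is a point $\la\in X$ with
\[f_1^{n_1}(\la)=\dots=f_r^{n_r}(\la)=c(\la).\]
The \emph{recurrence set} $S$ is the set of $\bn$ that have a solution.
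\end{Def}

\subsection{Our generalization to arbitrary rank}

\begin{Thm}\label{thmpoly}
Let $f_1,\dots,f_r\in\C[z]\setminus\C$, $c\in\C[z]$ and $X=\A^1$. If at most one $f_i$ has degree one, then $S$ is semi-linear. More precisely, $S$ fails to be semi-linear if and only if all of the following hold:
\begin{enumerate}[(a)]
\item $c$ is an iterate of every $f_i$ of degree $\geq2$;
\item after reordering and an affine conjugacy, $f_1=\alpha z$, $f_2=z+1$, and $c=a$ or $c=az(z-b)^k$, where $a\neq0$ and $k\geq1$;
\item the system formed by $c$ and the $f_i$ of degree one has infinitely many solutions $\la$ as the exponents vary.
\end{enumerate}
\end{Thm}

\begin{Rem}
The system $f_1=2z$, $f_2=z+1$, $c=z^2$ of \cite[Example~1.6]{Zha26} satisfies (a)--(c). Adjoining $f_3=z^2$ shows that in rank three one map of degree $\geq2$ is not enough. For the finiteness problem in (c), see \cite[Theorem~1.4]{YZ26}.

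It is essential that all equations have the same target $c$. For $m\geq2$, the equations $\la^{2^m}=-1$ and $\la^{3^n}=\la$ have a common solution exactly when $2^{m-1}\mid n$, and this condition is not semi-linear.
\end{Rem}

\subsection{Results for rational maps}
A map of degree $d\geq2$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or $\pm T_d$, where $T_d$ is the Chebyshev polynomial.

For two maps on $\P^1$, Zhang \cite[Question~1.13]{Zha26} asked whether Theorem~\ref{known}(1) remains true, and under what conditions $S$ is semi-linear. His partial results \cite[Theorem~1.12 and Proposition~4.2]{Zha26} concern maps of degree $\geq2$. They cover the diagonal when the degrees are equal and either $f$ is non-exceptional or $f^{l+k}=f^lg^k$ for some $l\geq0$, $k\geq1$. They cover $S$ when $c$ is constant and $f$ is non-exceptional, and for certain power maps with constant $c$. We answer the first question affirmatively.

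\begin{Thm}\label{thmray}
For every system and all $\ba,\bv\in\N^r$, the set $\{k\in\N\colon\ba+k\bv\in S\}$ is a finite union of arithmetic progressions. In particular, so is
\[\{n\in\N\colon\exists\la\in\P^1(\C),\ f_1^n(\la)=\dots=f_r^n(\la)=c(\la)\}\]
for all $f_1,\dots,f_r\in\C(z)\setminus\C$ and $c\in\C(z)$.
\end{Thm}

\begin{Def}
Suppose that all $d_i\geq2$. A vector $\bn$ is \emph{unbalanced} if there are $i,j$ with $f_i^{n_i}\neq c$, $f_j^{n_j}\neq c$ and $d_i^{n_i}\neq d_j^{n_j}$. The system is \emph{special} if the $f_i$ have the same set $P\subseteq X$ of preperiodic points, $c$ is non-constant, and $c(P)\subseteq P$.
\end{Def}

\begin{Thm}\label{thmcrit}
Consider a system with all $d_i\geq2$.
\begin{enumerate}
\item If $c$ is constant, then $S$ is semi-linear.
\item If $c$ is non-constant, then $S$ is semi-linear if and only if some finite subset of $X$ contains a solution for every unbalanced $\bn\in S$.
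\item Suppose that $S$ is not semi-linear. After possibly deleting some $f_i$ of which $c$ is an iterate, one obtains a special system of rank $\geq2$ of one of the following types:
\begin{itemize}
\item[(N)] the $f_i$ are non-exceptional and have a common iterate;
\item[(P)] each $f_i$ is conjugate to $z^{\pm d_i}$;
\item[(L1)] the $f_i$ are Latt\`es maps on $E/\{\pm1\}$, where the elliptic curve $E$ has complex multiplication by a field in which $2$ splits;
\item[(L2)] the $f_i$ are Latt\`es maps on $E/\{\pm1\}$ with $j(E)=0$, and $c$ is a M\"obius transformation of order three.
\end{itemize}
\item Each of the four types contains a system of rank two on $\P^1$ whose recurrence set is not semi-linear.
\end{enumerate}
\end{Thm}

If $r=2$ and exactly one $d_i$ equals $1$, then $S$ is semi-linear by \eqref{split} below and Theorem~\ref{thmray}. Thus Theorem~\ref{thmcrit} answers the second question. Theorem~\ref{structure} describes the recurrence set of a special system whether or not it is semi-linear, and Corollary~\ref{test} turns the condition in (2) into an explicit $p$-adic test. The existence of non-semi-linear examples of non-exceptional, monomial and Latt\`es type was announced, without details, in \cite[\S1.3]{Zha26}.

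\subsection{Questions of dynamical Mordell--Lang type}
A vector $\bn$ lies in $S$ exactly when the image of the curve $\{(x,\dots,x,c(x))\}\subseteq X^{r+1}$ under $(f_1^{n_1},\dots,f_r^{n_r},\mathrm{id})$ meets the diagonal. Our theorems therefore concern cases of Xie's question on the return times of a subvariety \cite[Question~69(i)]{Xie26} and of its higher-rank form \cite[Question~1.16]{Zha26}. In general such return sets are very irregular; see \cite[Example~1.12]{YZ26} and \cite{Bel26}.

Our reduction to special systems follows the strategy of \cite{HT17,NZ25,YZ26,Zha26}, and the use of Presburger arithmetic comes from \cite{Zha26}. The main new step is to let the exponents range over the profinite completion $\hZ$. For a special system, large vectors lie in $S$ exactly when they lie in a certain open set $\sS\subseteq\hZ^r$. We describe $\sS$ by linear equations in torsion groups, and show that its boundary is the obstruction to semi-linearity.

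\subsection*{Structure of the paper}
Section~\ref{seclin} contains the facts about semi-linear sets and linear equations. Section~\ref{secprep} studies maps with the same preperiodic points and settles non-special systems. Section~\ref{secproofs} treats special systems and proves the main theorems.

\section{Semi-linear sets and linear equations}\label{seclin}

\subsection{Presburger arithmetic}
By \cite[Theorem~1.3]{GS66}, the semi-linear sets are the sets definable in $(\N,+)$. So they are stable under Boolean operations, products, projections and affine substitutions. By quantifier elimination \cite[\S3.1]{Mar02}, each is a Boolean combination of linear inequalities and congruences. In particular, the slices of a semi-linear subset of $\N^2$ have a common eventual period.

We write $\bn\geq n_0$ if all $n_i\geq n_0$.

\begin{Lem}\label{regular}
Let $\sS\subseteq\hZ^r$ be the interior of its closure, and let $n_0\in\N$. Then $Z=\{\bn\in\N^r\cap\sS\colon\bn\geq n_0\}$ is semi-linear if and only if $\sS$ is closed.
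\end{Lem}
\begin{proof}
A clopen subset of $\hZ^r$ is a finite union of residue classes, which gives one direction.

Conversely, describe $Z$ by inequalities and congruences. Choose $\bv\in\Z_{>0}^r$ at which none of the non-zero linear forms in the inequalities vanishes. Let $C$ be the set of $\bn\geq n_0$ at which each inequality has the same truth value as at $k\bv$ for large $k$. For every $\ba\in\N^r$ we have $\ba+k!\bv\in C$ for large $k$, so $C$ is dense in $\hZ^r$. On $C$ only the congruences matter, so $\sS\cap C=\Pi\cap C$ for a clopen set $\Pi$. The open sets $\sS\setminus\Pi$ and $\Pi\setminus\overline{\sS}$ miss $C$, hence are empty. Therefore $\sS\subseteq\Pi\subseteq\operatorname{int}\overline{\sS}=\sS$.
\end{proof}

\subsection{Linear equations in torsion groups}
Let $K$ be $\Q$ or an imaginary quadratic field, $\sO$ an order in $K$, and $\Gamma$ a finitely generated torsion-free $\sO$-module. For a prime $p$ put
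\[K_p=K\otimes\Q_p=\prod_{\p\mid p}K_\p,\qquad V_p=\Gamma\otimes\Q_p=\bigoplus_{\p\mid p}V_\p,\qquad\Gamma_p=\Gamma\otimes\Z_p.\]
The group $D=\Gamma\otimes(\Q/\Z)$ is the direct sum of the groups $D_p=V_p/\Gamma_p$. It is a module over $\widehat\sO=\sO\otimes\hZ$.

Fix $t_1,\dots,t_r\in D$, and let $\Sigma$ be the finite set of $p$ for which some component $t_{i,p}$ is non-zero. Call $\bL\in K_p^r$ \emph{soluble at $p$} if there is $x\in V_p$ such that $L_ix$ maps to $t_{i,p}$ for all $i$. For $\bL\in\widehat\sO^r$, the equations $L_ix=t_i$ have a common solution in $D$ if and only if $\bL$ is soluble at every $p\in\Sigma$.

\begin{Lem}\label{clopen}
There is a clopen set $\Omega_p\subseteq\prod_{\p\mid p}\P^{r-1}(K_\p)$ such that a vector $\bL\in K_p^r$ with all $\bL_\p\neq0$ is soluble at $p$ if and only if $([\bL_\p])_\p\in\Omega_p$.
\end{Lem}
\begin{proof}
Multiplying $\bL$ by an element of $K_p^\times$ does not affect solubility, and this defines $\Omega_p$. Let $\bL'$ range over a small neighbourhood of $\bL$. For each $\p$ some coordinate of $\bL'_\p$ is bounded away from $0$. Since cosets of $\Gamma_p$ are compact, all solutions for all these $\bL'$ lie in one compact subset of $V_p$. If $\bL'$ is close enough to $\bL$, then each $L_i-L_i'$ maps this set into $\Gamma_p$, so $\bL$ and $\bL'$ have the same solutions.
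\end{proof}

The following consequence extends \cite[Proposition~4.2]{Zha26}.

\begin{Cor}\label{powers}
For non-zero $\alpha_1,\dots,\alpha_r\in\sO$, the set of $\bn\in\N^r$ for which the equations $\alpha_i^{n_i}x=t_i$ have a common solution in $D$ is semi-linear.
\end{Cor}
\begin{proof}
For $\p$ above $\Sigma$, write $\alpha_i=\varpi^{v_i}\eta_i$ in $K_\p$, with $\varpi$ a uniformizer and $\eta_i$ a unit. The point $[\alpha_1^{n_1}:\dots:\alpha_r^{n_r}]$ is determined modulo $\varpi^s$ by the residues of the $\eta_i^{n_i}$ modulo $\varpi^s$ and the integers $\min(s,v_in_i-\min_jv_jn_j)$. These functions of $\bn$ take finitely many values and have semi-linear fibres. For $s$ large they determine membership in the sets $\Omega_p$.
\end{proof}

For $\alpha\in\sO$ and $\nu\in\hZ$, let $\alpha^{[\nu]}\in\widehat\sO$ be the limit of $\alpha^n$ as $n\to+\infty$ and $n\to\nu$ in $\hZ$. It exists and is continuous in $\nu$, because the powers of $\alpha$ are eventually periodic modulo every positive integer.

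\begin{Def}
A \emph{basic set} is a set
\[\sZ=\{\nu\in\hZ^r\colon\exists x\in D,\ L_i(\nu_i)x=t_i\text{ for all }i\},\]
where the functions $L_i\colon\hZ\to\widehat\sO$ are of one of two kinds:
\begin{itemize}
\item $\sO=\Z$ and $L_i(\nu_i)=a_i\nu_i-a_0$, with integers $a_0\geq0$ and $a_i>0$;
\item $L_i(\nu_i)=\alpha_i^{[\nu_i]}-\gamma_i$, with $\alpha_i,\gamma_i\in\sO\setminus\{0\}$ and $|\alpha_i|>1$.
\end{itemize}
Put $\bL(\nu)=(L_i(\nu_i))_i$. We say that $\nu$ is \emph{resonant at $\p$} if $\bL(\nu)_\p=0$.
\end{Def}

Basic sets are open, since every $x\in D$ has finite order.

Suppose that $\nu$ is resonant at $\p\mid p$. As $\epsilon\to0$ in $\hZ$, with $p$-component $\epsilon_p$, we have
\begin{equation}\label{expansion}
L_i(\nu_i+\epsilon)_\p=\kappa_{i,\p}\,\epsilon_p\,(1+o(1)),\qquad\kappa_{i,\p}\neq0,
\end{equation}
where $\kappa_{i,\p}=a_i$ for the first kind and $\kappa_{i,\p}=\gamma_i\log_\p\alpha_i$ for the second. Indeed, for the second kind $\alpha_i^{[\nu_i]}=\gamma_i\neq0$ in $K_\p$ forces $\alpha_i$ to be a unit at $\p$. For small $\epsilon$ the left side is then $\gamma_i(\exp(\epsilon_p\log_\p\alpha_i)-1)$, and $\log_\p\alpha_i\neq0$ because $\alpha_i$ is not a root of unity.

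For any $\nu$ and $0\neq\be\in\Q_p^r$, define the \emph{linearization} $\bL^{\be}(\nu)\in K_p^r$ as follows. Its $\p$-component is $(\kappa_{i,\p}e_i)_i$ if $\nu$ is resonant at $\p$, and is $\bL(\nu)_\p$ otherwise. Let $\mathbf1_j$ denote the $j$-th coordinate vector.

\begin{Lem}\label{basic}
Let $\sZ$ be a basic set and $\nu\in\hZ^r$.
\begin{enumerate}
\item If $\nu$ is resonant at no $\p\mid p$, then solubility at $p$ is constant near $\nu$.
\item For each $j$ and all large $k$, the point $\nu+k!\mathbf1_j$ is resonant at no prime above $\Sigma$.
\item We have $\nu\in\overline\sZ$ if and only if, for each $p\in\Sigma$, some linearization $\bL^{\be}(\nu)$ is soluble at $p$.
\item For $\ba,\bv\in\N^r$, the set $\{k\in\N\colon\ba+k\bv\in\sZ\}$ is semi-linear.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from Lemma~\ref{clopen}, and (2) from continuity and \eqref{expansion}.

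Let $\epsilon\to0$ in $\hZ^r$, with $p$-component $\epsilon_p\neq0$. By \eqref{expansion}, the distance between the points of $\prod_{\p\mid p}\P^{r-1}(K_\p)$ defined by $\bL(\nu+\epsilon)$ and $\bL^{\epsilon_p}(\nu)$ tends to $0$. The indicator function of $\Omega_p$ is uniformly continuous. So for small $\epsilon$ with $\epsilon_p\neq0$ for all $p\in\Sigma$,
\begin{equation}\label{cone}
\nu+\epsilon\in\sZ\iff\bL^{\epsilon_p}(\nu)\text{ is soluble at }p\text{ for all }p\in\Sigma.
\end{equation}
The right side depends only on the directions of the vectors $\epsilon_p$. Since $\sZ$ is open and such $\epsilon$ are dense near $0$, this proves (3).

For (4), assume $\bv\neq0$ and let $\theta\in\hZ$. Apply \eqref{cone} with $\nu=\ba+\theta\bv$ and $\epsilon=(k-\theta)\bv$. The direction is always that of $\bv$. So the truth of $\ba+k\bv\in\sZ$ is constant for the integers $k$ in some residue class containing $\theta$, apart from the finitely many $k$ that equal $\theta_p$ for some $p\in\Sigma$. Finitely many such classes cover $\hZ$.
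\end{proof}

Part (4) is an instance of Skolem's $p$-adic method. A closely related statement for two equations over a maximal order is \cite[Proposition~1.15]{YZ26}.

\section{Coincidence of the preperiodic points}\label{secprep}

For $\La\subseteq X$, let $S(\La)$ be the set of $\bn$ having a solution in $\La$. For a single point, $S(\la)$ is empty or a product of arithmetic progressions. Hence $S(\La)$ is semi-linear if $\La$ is finite.

On each of our three curves, two endomorphisms of different degrees agree at some point. In particular, non-constant endomorphisms are surjective, and $S$ is cofinite if $r=1$ and $d_1\geq2$.

We use the following known results, in which $f,g$ are rational maps of degree $\geq2$.
\begin{enumerate}[(F1)]
\item Over a finitely generated field $k\subseteq\C$ there is a height $h$ on $\P^1(\bar k)$, with $h\circ\phi=\deg(\phi)h+O(1)$ for rational maps $\phi$, for which sets of bounded height and degree are finite \cite{Mor00}. In particular, $f$ has only finitely many preperiodic points in $\P^1(k)$.
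\item If $f$ and $g$ share infinitely many preperiodic points, then they have the same preperiodic points, measure of maximal entropy and Julia set \cite[Theorem~1.2]{BD11}, \cite[Theorem~1.4]{YZ21}.
\item If moreover $f$ is non-exceptional, then so is $g$ \cite{Zdu90}, and there are positive iterates $F,F'$ of $f,g$ with $FF'=FF$ and $F'F=F'F'$ \cite{LP97}, \cite[Theorem~1.7]{Ye15}. By induction, $FF'^{\,k}=F^{k+1}$ and $F'F^k=F'^{\,k+1}$.
\item Let $f$ be non-exceptional. An irreducible curve in $\P^1\times\P^1$ that dominates both factors and contains infinitely many preperiodic points of $(f,f)$ is preperiodic under $(f,f)$ \cite[Theorem~1.1]{GNY19}.
\item Let $A$ be $\G_m$ or an elliptic curve. An irreducible curve in $A^2$ with infinitely many torsion points is a torsion translate of an algebraic subgroup \cite{Lau84,Ray83}.
\end{enumerate}

\subsection{Small points}
The next result is essentially contained in \cite{HT17,NZ25} and \cite[Proposition~3.5 and Remark~3.17]{Zha26}. We recall the argument.

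\begin{Prop}\label{small}
Let $f,g,c$ be endomorphisms of $\P^1$ with $\deg f\geq2$ and $\deg g\geq1$. Suppose that infinitely many $\la$ satisfy $f^m(\la)=g^n(\la)=c(\la)$ for some $(m,n)$ with $f^m\neq c$ and $g^n\neq c$. Then $\deg g\geq2$ and $\PrePer(f)=\PrePer(g)$.
\end{Prop}
\begin{proof}
Let $k$ be a finitely generated field of definition. Each $m$ and each $n$ accounts for finitely many $\la$, all algebraic over $k$. So there are distinct solutions $\la_j$ with $m_j,n_j\to\infty$. For each height used below, the associated canonical height satisfies $(\deg f^{m_j}-\deg c)\hat h_f(\la_j)=O(1)$, so $\hat h_f(\la_j)\to0$. If $\deg g=1$, then $[k(\la_j):k]\leq\deg c+1$, contradicting (F1). Thus $\deg g\geq2$, and also $\hat h_g(\la_j)\to0$.

Now use the Weil height of $\overline\Q$ if $k\subseteq\overline\Q$, and that of the function field $k\overline\Q/\overline\Q$ otherwise. Two canonical heights that tend to $0$ along a sequence of distinct points coincide \cite[Proposition~2.5]{NZ25}, so $\hat h_f=\hat h_g$. The zero set of $\hat h_f$ is $\PrePer(f)$ over $\overline\Q$, and also when $f$ is not isotrivial \cite[Corollary~1.8]{Bak09}. In these cases $\PrePer(g)\subseteq\PrePer(f)$, and (F2) applies.

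If $f$ is isotrivial, conjugate so that $f\in\overline\Q(z)$. The common zero set is then $\P^1(\overline\Q)$. It is $g$-stable, so $g\in\overline\Q(z)$. We are done if $f$ and $g$ have a common iterate. Otherwise $\la_j$ and $c(\la_j)$ are algebraic for large $j$. Then $c$ is defined over $\overline\Q$ and the first case applies.
\end{proof}

For $I\subseteq\{1,\dots,r\}$, let $S_I\subseteq\N^I$ be the recurrence set of the subsystem indexed by $I$. Let $Z_I\subseteq\N^I$ be the semi-linear set on which $f_i^{n_i}=c$ for all $i\in I$. If $I=\{i\colon d_i=1\}$ and its complement $J$ are both non-empty, Proposition~\ref{small} gives a finite set $\La$ with
\begin{equation}\label{split}
S=S(\La)\cup(Z_I\times S_J)\cup(S_I\times Z_J).
\end{equation}

\subsection{Maps preserving the preperiodic points}\label{secmonoid}
Fix an endomorphism $f$ of $X$ of degree $\geq2$, and let $P\subseteq X$ be its set of preperiodic points. Let $M$ be the monoid of non-constant endomorphisms $g$ with $g(P)\subseteq P$. By (F1), the points of $P$ are preperiodic for each $g\in M$. By (F2), $\PrePer(g)=P$ if $\deg g\geq2$. For $\la\in P$, let $\ell(\la)$ be the least $n\geq0$ such that $f^n(\la)$ is $f$-periodic.

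\begin{Prop}\label{monoid}
\begin{enumerate}
\item A non-constant endomorphism that maps infinitely many points of $P$ into $P$ belongs to $M$.
\item There is a homomorphism $\chi$ from $M$ to a torsion-free abelian group such that $\chi(g)$ determines $\deg g$, and:
\begin{enumerate}
\item if $\chi(g)\neq\chi(h)$ and $g(\la)=h(\la)$, then $\la\in P$;
\item if $\chi(g)=\chi(h)$ and $\deg g\geq2$, then $g^kh^k=g^{2k}$ for all sufficiently divisible $k$.
\end{enumerate}
\item For each $g\in M$ there is $t$ with $\ell(\la)\leq\ell(g(\la))+t$ for all $\la\in P$.
\end{enumerate}
\end{Prop}

We prove this in two cases, setting up notation for later use in each.

\subsubsection*{The non-exceptional case}
Write $x\sim y$ if $f^k(x)=f^k(y)$ for some $k$, and put $\bar P=P/{\sim}$. Each class in $\bar P$ contains exactly one $f$-periodic point. By (F3), every $g\in M$ of degree $\geq2$ defines the same relation as $f$. Applying this to $fg$, we see that every $g\in M$ satisfies
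\[x\sim y\iff g(x)\sim g(y),\qquad g^{-1}(P)=P.\]
So $g$ induces a permutation $\bar g$ of $X/{\sim}$ preserving $\bar P$. Since $X$ is uncountable,
\begin{equation}\label{equal}
\bar g=\bar h\iff f^kg=f^kh\text{ for some }k.
\end{equation}
Let $M_0\subseteq M$ be a finitely generated submonoid containing $f$ and the maps under discussion. Let $G$ be the group generated by the $\bar g$ with $g\in M_0$. Closely related groups appear in \cite{Pak21,CM19}.

\begin{Lem}\label{group}
\begin{enumerate}
\item There is a positive iterate $F$ of $f$ such that $\bar F$ is central in $G$, the group $G/\langle\bar F\rangle$ is torsion, and each element of $G$ equals $\bar F^{-k}\bar g$ with $k\geq0$ and $g\in M_0$ commuting with $F$. The degree induces a homomorphism $G\to\Q_{>0}$ with infinite cyclic image.
\item An element $w\neq1$ of $G$ fixes only finitely many points of $\bar P$. If $\deg w\neq1$, it fixes at least one.
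\end{enumerate}
\end{Lem}
\begin{proof}
(1) The group $G$ is generated by $\bar f$ and finitely many $\overline{fg}$, all represented by maps of degree $\geq2$. By (F3), there is $F$ such that $\bar F$ is a positive power of each generator. So $\bar F$ is central, and every element is $\bar F^{-k}\bar g$ with $g\in M_0$ and $\deg g\geq2$. By (F3) again, the quotient is torsion. By \eqref{equal}, $F^jgF=F^{j+1}g$ for some $j$, so we may replace $(k,g)$ by $(k+j,F^jg)$ to make $g$ commute with $F$. The degree is well defined by \eqref{equal}, and its image is finitely generated of rank one.

(2) Write $w=\bar F^{-k}\bar g$ as in (1). If $y$ is $f$-periodic, so are $g(y)$ and $F^k(y)$. Hence $w$ fixes the class of $y$ if and only if $g(y)=F^k(y)$. The solutions of this equation in $X$ form a finite $F$-stable set. If $\deg w\neq1$, this set is non-empty and so contains a periodic point.
\end{proof}

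\begin{proof}[Proof of Proposition~\ref{monoid} for non-exceptional $f$]
(1) By (F4), the forward images of the graph of $g$ under $(f,f)$ form a finite union of curves, on which the first projection is finite. So $(x,g(x))$ has finite orbit whenever $x$ does.

(2) Take $\chi=\deg$. Then (b) follows from (F3). In (a), the element $\bar h^{-1}\bar g$ fixes the class of $\la$, and one of its powers is $\bar F^j$ with $j>0$. Thus $F^j(\la)\sim\la$, and $\la\in P$.

(3) By Lemma~\ref{group}(1) applied to $\bar g^{-1}$, and \eqref{equal}, there are $k\geq0$ and $g'\in M$ commuting with $F$ such that $g'g=F^k$. If $F^m(g(\la))$ is periodic, then so is its image $F^{m+k}(\la)$ under $g'$. Writing $F=f^q$, we may take $t=q(k+1)$.
\end{proof}

\subsubsection*{The exceptional case}
Here there are an algebraic group $A=\C/\Gamma$, a finite cyclic group $U$ of automorphisms of $A$, and a morphism $\pi\colon A\to X$ whose non-empty fibres are the $U$-orbits, such that $f$ lifts to an affine map of $A$ with torsion translation part \cite{Mil06}. We write $A$ additively.
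\begin{itemize}
\item For power maps, $A=\G_m=\C/\Z$ and $U=\{1\}$.
\item For Chebyshev maps, $A=\G_m$ and $U=\{\pm1\}$.
\item For Latt\`es maps, $A$ is an elliptic curve and $\#U\in\{2,3,4,6\}$.
\end{itemize}
Let $D$ be the torsion subgroup of $A$. Then $P$ is the union of $\pi(D)$ and the finite set $X\setminus\pi(A)$.

\begin{proof}[Proof of Proposition~\ref{monoid} for exceptional $f$]
(1) By (F5), the curve $g(\pi(x))=\pi(y)$ in $A^2$ contains a one-dimensional torsion coset, which is neither horizontal nor vertical. Parametrize it as $(w,\phi(w))$ modulo $\Gamma^2$, with $\phi(w)=\gamma w+\beta$. Then $g\wp=\wp\phi$, where $\wp$ is the composite $\C\to A\to X$.

The fibres of $\wp$ are the orbits of the countable group $\Gamma\rtimes U$. For $\sigma$ in this group we have $\wp\phi\sigma=\wp\phi$, so $\phi\sigma\phi^{-1}\in\Gamma\rtimes U$. Taking for $\sigma$ translations and rotations gives $\gamma\Gamma\subseteq\Gamma$ and $(1-u)\beta\in\Gamma$ for $u\in U$. Hence $g\pi=\pi\tilde g$ for a map
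\begin{equation}\label{lift}
\tilde g(x)=\gamma x+b,\qquad0\neq\gamma\in\mathrm{End}(A),\quad b\in D\text{ fixed by }U.
\end{equation}
Here $b$ is torsion because the graph of $\tilde g$ is a torsion coset. So $g$ preserves both $\pi(D)$ and $X\setminus\pi(A)$, and $g\in M$.

(2) Let $\chi(g)$ be the class of $\gamma$ in $\C^\times$ modulo roots of unity. Let $\tilde h(x)=\gamma'x+b'$. If $g(\pi(x))=h(\pi(x))$, then $(\gamma-u\gamma')x\in D$ for some $u\in U$, which gives (a).

For (b), pass to iterates so that $\gamma=\gamma'$, and put $s_k=1+\gamma+\dots+\gamma^{k-1}$. Then $\tilde g^k\tilde h^k-\tilde g^{2k}=(s_{2k}-s_k)(b'-b)$. This vanishes for sufficiently divisible $k$, because $s_k$ is eventually periodic modulo every positive integer.

(3) It suffices to consider $\la=\pi(x)$ with $x\in D$. Let $\tilde f$ have linear part $\alpha$ and a fixed point $x_0\in D$. Write $D=D'\oplus D''$, with $\alpha$ bijective on $D'$ and locally nilpotent on $D''$. Both summands are stable under $\gamma$. Since $\tilde f$ commutes with $U$, the integer $\ell(\pi(x))$ is the least $n$ with $\alpha^n(x-x_0)''=0$.

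Let $N$ be the order of $\tilde g(x_0)-x_0$. For $n=\ell(g(\la))$ we get $N\gamma\alpha^n(x-x_0)''=0$. The finite group $D''\cap\ker(N\gamma)$ is killed by some $\alpha^t$, which proves (3).
\end{proof}

\subsection{Systems that are not special}
The arguments below for the ray $\N\bq$ and for constant $c$ extend those of \cite[Theorem~1.12]{Zha26}.

\begin{Prop}\label{nonspecial}
Suppose that all $d_i\geq2$ and the system is not special. For large $n_0$, the set $\{\bn\in S\colon\bn\geq n_0\}$ is semi-linear. If $c$ is non-constant, the unbalanced $\bn\geq n_0$ have only finitely many solutions in total.
\end{Prop}
\begin{proof}
Take $n_0$ with $d_i^{n_0}>\deg c$ for all $i$. By Proposition~\ref{small}, we may assume that the $f_i$ have the same set $P$ of preperiodic points. Apply Proposition~\ref{monoid} with $f=f_1$. The $\bn$ with $\chi(f_1)^{n_1}=\dots=\chi(f_r)^{n_r}$ form a set $\N\bq$, where $\bq=0$ or all $q_i>0$. None of them is unbalanced. For $\bn\notin\N\bq$, every solution lies in $P\cap c^{-1}(P)$. This set is finite unless $c$ is a constant in $P$.

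If $\bq\neq0$, Proposition~\ref{monoid}(2b) gives $k\geq1$ such that $F=f_1^{kq_1}$ satisfies
\begin{equation}\label{factor}
f_i^{\rho+mkq_i}=f_i^\rho F^m\qquad(\rho\geq kq_i,\ m\geq0).
\end{equation}
Fix $k\leq j<2k$ and put $g_i=f_i^{jq_i}$. For $\bn=(j+mk)\bq$, the equations read $g_i(F^m(\la))=c(\la)$. If all $g_i$ coincide, they are soluble for large $m$. Otherwise $F^m(\la)$ must lie in the finite set $Y$ on which the $g_i$ agree. For non-constant $c$, this confines $\la$ to the finite set $c^{-1}(g_1(Y))$. For constant $c$, solubility is equivalent to $c\in g_1(Y)$, whatever $m$ is. So $S\cap\N\bq$ is always semi-linear. It remains to treat a constant $c\in P$.

Suppose that $f_1$ is non-exceptional. Then $\bq\neq0$ by (F3). Write $n_i=\rho_i+m_ikq_i$ with $kq_i\leq\rho_i<2kq_i$, and fix the $\rho_i$. By \eqref{factor}, the equations say that $F^{m_i}(\la)$ lies in the finite set $Y_i=(f_i^{\rho_i})^{-1}(c)$. On the region where $m_j=\min_im_i$, they are soluble if and only if some $y\in Y_j$ satisfies $F^{m_i-m_j}(y)\in Y_i$ for all $i$. This is a semi-linear condition.

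Suppose that $f_1$ is exceptional. If $c\notin\pi(A)$, all solutions lie in the finite set $X\setminus\pi(A)$. Otherwise $c=\pi(y)$ with $y\in D$. Let $\alpha_i$ be the linear part of $\tilde f_i$. The equations become $\alpha_i^{n_i}x=u_iy-\tilde f_i^{\,n_i}(0)$ for some $u_i\in U$, and any solution $x$ lies in $D$. The right sides are eventually periodic in $n_i$, so Corollary~\ref{powers} finishes the proof.
\end{proof}

\section{Proofs of main theorems}\label{secproofs}

\subsection{The recurrence set of a special system}
Fix a special system of rank $r\geq2$. For $\la\in P$ and $\nu_i\in\hZ$, let $f_i^{[\nu_i]}(\la)$ be the eventual value of $f_i^n(\la)$ as $n\to+\infty$ and $n\to\nu_i$. It is $f_i$-periodic. Put
\[\sS(\la)=\{\nu\in\hZ^r\colon f_i^{[\nu_i]}(\la)=c(\la)\text{ for all }i\},\qquad\sS=\bigcup_{\la\in P}\sS(\la).\]
Each $\sS(\la)$ is clopen, so $\sS$ is open.

\begin{Thm}\label{structure}
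\begin{enumerate}
\item There is $n_0$ such that, for $\bn\geq n_0$, a point $\la\in X$ is a solution for $\bn$ if and only if $\la\in P$ and $\bn\in\sS(\la)$.
\item There is a partition of $\hZ^r$ into finitely many residue classes $W$, on each of which $\sS$ agrees with the union of a clopen set and finitely many basic sets. These are given by \eqref{modelN} or \eqref{modelE} below.
\item The set $\sS$ is the interior of its closure. If it is not closed, the system is of type \textup{(N)}, \textup{(P)}, \textup{(L1)} or \textup{(L2)}.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of (1)]
Let $f=f_i$, and let $t$ be given by Proposition~\ref{monoid}(3) for $g=c$. Suppose that $n>t$ and $d_i^n>\deg c$. If $f^n(\la)=c(\la)$, then $\la\in P$ by Proposition~\ref{monoid}(2a), and
\[\ell(\la)\leq\max(0,\ell(\la)-n)+t.\]
This forces $\ell(\la)\leq t$. If instead $\la\in P$ and $f^{[n]}(\la)=c(\la)$, then $c(\la)$ is periodic, and again $\ell(\la)\leq t$. In both cases $f^n(\la)=f^{[n]}(\la)$.
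\end{proof}

\begin{proof}[Proof of (2)]
We use the notation of \S\ref{secmonoid} with $f=f_1$.

\smallskip\noindent\textbf{Exceptional maps.}
Let $\alpha_i$ be the linear part of $\tilde f_i$ and let $\tilde c(x)=\gamma x+b$, as in \eqref{lift}. Take $\sO=\mathrm{End}(A)$. Choose the partition so that $t_i=b-\tilde f_i^{\,[\nu_i]}(0)$ is constant on each $W$. The points of $X\setminus\pi(A)$ contribute a clopen set. For $x\in D$ and $\nu\in W$, we have $\nu\in\sS(\pi(x))$ if and only if
\begin{equation}\label{modelE}
(\alpha_i^{[\nu_i]}-u_i\gamma)x=t_i\qquad(1\leq i\leq r)
\end{equation}
for some $\bu\in U^r$. This gives one basic set for each $\bu$. The $t_i$ are fixed by $U$ and do not depend on $\bu$.

\smallskip\noindent\textbf{Non-exceptional maps.}
If $\sS(\la)\neq\emptyset$, then $y=c(\la)$ is periodic for every $f_i$. Given $i,j$, take iterates $F_i,F_j$ as in (F3), and $k\geq1$ with $F_i^k(y)=F_j^k(y)=y$. Then $y'=F_i^{k-1}(y)$ satisfies $F_i(y')=F_j(y')=y$. If $F_i\neq F_j$, this leaves finitely many $\la$, and $\sS$ is clopen. So we may assume that the $f_i$ have a common iterate (compare \cite[Theorem~1.5]{Ye15}). Then
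\begin{equation}\label{classes}
\sS=\{\nu\colon\exists\xi\in\bar P,\ \bar f_i^{\,\nu_i}\xi=\bar c\,\xi\text{ for all }i\},
\end{equation}
where the powers make sense because all orbits of $\bar f_i$ in $\bar P$ are finite. One inclusion is clear. For the other, let $y$ be the periodic point in the class $\bar c\,\xi$, and take $\la\in c^{-1}(y)$. Then $\la$ has class $\xi$, and $f_i^{[\nu_i]}(\la)$ is periodic and equivalent to $y$, hence equal to $y$.

Choose $N\geq1$ with all $\bar f_i^N\in\langle\bar F\rangle$, and let $W=\rho+N\hZ^r$ with $\rho\in\N^r$. Put $w_i=\bar c^{-1}\bar f_i^{\rho_i}$. For $\nu\in W$, the permutation $\bar c^{-1}\bar f_i^{\,\nu_i}$ of $\bar P$ equals $w_i\bar F^{\theta_i}$, where $\theta_i\in\hZ$ depends continuously on $\nu_i$. If some $w_i,w_j$ do not commute, their commutator fixes every $\xi$ occurring in \eqref{classes} for $\nu\in W$. By Lemma~\ref{group}(2), $\sS\cap W$ is then clopen.

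Otherwise $H=\langle\bar F,w_1,\dots,w_r\rangle$ is abelian of rank one. Write $H=\Z\times T$ with $T$ finite, and embed $T$ in a group $D=(\Q/\Z)^s$. The orbits of $H$ in $\bar P$ are finite, so $\hZ\times T$ acts on $\bar P$. Write $w_i\bar F^{\theta_i}=(l_i,t_i)$, and subdivide $W$ so that the $t_i$ are constant.

By Lemma~\ref{group}(2), the $\xi$ fixed by a non-trivial element of $T$ are finite in number, so they contribute a clopen set. The stabilizer in $H$ of any other $\xi$ is generated by an element $(m,t)$ with $m\geq1$. Conversely, every such element has degree $\neq1$ and so has a fixed point. Thus $\sS\cap W$ is the union of that clopen set and the set of $\nu\in W$ for which all $(l_i,t_i)$ lie in $\hZ\cdot(m,t)$ for some such $(m,t)$.

This last condition holds if and only if the equations $l_ix=t_i$ have a common solution in $D$. Indeed, given $(m,t)$, take $x$ with $mx=t$. Given $x$, let $m$ be its order in $D/T$ and put $t=mx$.

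Finally, let $d>1$ generate $\deg G$, and write $d_i=d^{a_i}$ and $\deg c=d^{a_0}$. Comparing degrees shows that $a_i\nu_i-a_0=el_i$ for a fixed integer $e\neq0$, first for integers $\nu_i$ and then by continuity. Since $D$ is divisible, we obtain the single basic set defined by
\begin{equation}\label{modelN}
(a_i\nu_i-a_0)x=t_i\qquad(1\leq i\leq r).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (3)]
Let $\nu\in\overline\sS\setminus\sS$, and let $W$ be its class. Call a basic set attached to $W$ \emph{active} if its closure contains $\nu$. At least one is active.

\smallskip\noindent\textbf{Claim.} There is an index $i$ such that, for every active basic set, the single equation $L_i(\nu_i)x=t_i$ has no solution in $D$.

\smallskip
Granting this, take $j\neq i$. For large $k$, the point $\nu+k!\mathbf1_j$ lies in $W$ but outside the clopen set and all the basic sets. By Lemma~\ref{basic}(1) and (2), it lies outside their closures. Hence $\nu$ is not an interior point of $\overline\sS$, as required. We now prove the claim, and determine the type along the way.

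For an active set, $\bL(\nu)$ is insoluble at some $p\in\Sigma$. By Lemma~\ref{basic}(1), $\nu$ is resonant at some $\p\mid p$. If $\p$ is the only prime above $p$, then the $i$-th equation is insoluble whenever $t_{i,p}\neq0$. This proves the claim for non-exceptional maps and power maps, where $K=\Q$ and there is only one basic set. By the proof of (2), the type is then (N) or (P).

Now let $U=\langle\zeta\rangle$ be non-trivial. The $t_i$ lie in $B=\ker(1-\zeta)\subseteq A$, which is a $p$-group with $p=2$ or $3$. It is cyclic unless $A$ is an elliptic curve and $U=\{\pm1\}$. We speak of $\bu$ being active or resonant when the set \eqref{modelE} is so at $\nu$. For each $\p\mid p$, at most one $\bu$ is resonant at $\p$, since $\gamma\neq0$. Let $D_\p$ be the image of $V_\p$ in $D_p$. We observe:
\begin{itemize}
\item[$(*)$] If some $\bu$ is resonant at $\p$, then the $t_i$ do not all lie in a cyclic subgroup of $B\cap D_\p$.
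\end{itemize}
Indeed, suppose that $t_i=k_it$ with $k_i\in\N$ and $t\in B\cap D_\p$. Choose $x\in D_\p$ with $(1-\zeta)\gamma x=t$. Then
\[(\alpha_i^{[\nu_i]}-u_i\zeta^{k_i}\gamma)x=u_i(1+\zeta+\dots+\zeta^{k_i-1})t=t_i,\]
which contradicts $\nu\notin\sS$.

\smallskip\noindent\textbf{Case 1.} There is one prime of $K$ above $p$.

Exactly one $\bu$ is active, so the claim holds as before. By $(*)$, $A$ is an elliptic curve, $U=\{\pm1\}$, $p=2$, and the $t_i$ generate $A[2]$. Resonance gives $\nu_{i,2}\log_\p\alpha_i=\log_\p\gamma$, where $\nu_{i,2}$ is the $2$-component of $\nu_i$.

Suppose that $\log_\p\gamma\neq0$. Then all $\kappa_{i,\p}$ lie on one $\Q_2$-line. By Lemma~\ref{basic}(3), the $t_i$ lie in the image of a $\Q_2$-line of $V_2$. This image is isomorphic to $\Q_2/\Z_2$ and cannot contain $A[2]$.

So $\gamma$ is a root of unity and all $\nu_{i,2}=0$. Consequently $\tilde f_i^{\,[\nu_i]}$ acts on each $A[2^k]$, $k\geq1$, as a permutation of odd order. It is given by $x\mapsto u_i\gamma x+b-t_i$, so $u_i\gamma$ has odd order. If $\gamma=\pm1$, this permutation has order at most two and so is the identity. Then all $t_i=b$, a contradiction. Thus $u_i\gamma$ is a primitive cube root of unity, and the type is (L2).

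\smallskip\noindent\textbf{Case 2.} There are two primes $\p,\q$ above $p$.

For $\#U=3$ or $4$ the prime $p$ ramifies in $K$, and for $\#U=6$ the group $B$ is trivial. So $U=\{\pm1\}$, $p=2$, and the type is (L1). We have $D_2=D_\p+D_\q$, and both summands are isomorphic to $\Q_2/\Z_2$. If $\bu$ is resonant at $\p$, then $L_i(\nu_i)D_2\subseteq D_\q$, and symmetrically for $\q$. So the claim holds if some $t_i\notin D_\p\cup D_\q$.

Assume that all $t_i\in D_\p\cup D_\q$. If $D_\p\cap D_\q\neq0$, the two groups have the same element of order two, contrary to $(*)$. So $D_2=D_\p\oplus D_\q$, and the equations split into a $\p$-part and a $\q$-part. The sets
\[I_\p=\{i\colon0\neq t_i\in D_\p\},\qquad I_\q=\{i\colon0\neq t_i\in D_\q\}\]
are disjoint. By the proof of Lemma~\ref{clopen}, the solubility of each part is constant near $\nu$ unless there is resonance at its prime.

Let $\bu$ be active. One of its parts, say the $\p$-part, is insoluble at $\nu$. Then $\bu$ is resonant at $\p$, the set $I_\p$ is non-empty, and the $i$-th equation for $\bu$ is insoluble for each $i\in I_\p$. It remains to exclude a second active vector $\bu'$.

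Such a $\bu'$ is not resonant at $\p$, so its $\p$-part is soluble at $\nu$. This part consists of the equations $(u_i-u_i')\gamma x=t_{i,\p}$ with $x\in D_\p$. Since $I_\p\neq\emptyset$, we have $2\gamma x\neq0$, and so $I_\p=\{i\colon u_i\neq u_i'\}$. The $\q$-part of $\bu'$ must be insoluble at $\nu$. Exchanging $(\bu,\p)$ with $(\bu',\q)$ therefore gives $I_\q=\{i\colon u_i\neq u_i'\}$ as well. This contradicts disjointness, and the claim is proved.
\end{proof}

\begin{Cor}\label{test}
With $n_0$ as in Theorem~\ref{structure}, the following are equivalent:
\begin{enumerate}
\item the set $\{\bn\in S\colon\bn\geq n_0\}$ is semi-linear;
\item $\sS$ is closed;
\item some finite set contains a solution for every $\bn\in S$ with $\bn\geq n_0$;
\item for each class $W$, each $\nu\in W\setminus\sS$ and each basic set attached to $W$, there is $p\in\Sigma$ at which no linearization $\bL^{\be}(\nu)$ is soluble.
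\end{enumerate}
\end{Cor}
\begin{proof}
Theorem~\ref{structure} and Lemma~\ref{regular} give (1)$\Leftrightarrow$(2), and Lemma~\ref{basic}(3) gives (2)$\Leftrightarrow$(4). If $\sS$ is closed, it is compact and so is covered by finitely many $\sS(\la)$. This gives (3), which clearly implies (1).
\end{proof}

\subsection{Recurrence for rational maps}

\begin{proof}[Proof of Theorem~\ref{thmray}]
If $v_i=0$, the $i$-th equation either holds identically or confines $\la$ to a finite set. So we may assume that all $v_i>0$. By \eqref{split}, we may also assume that all $d_i\geq2$ or all $d_i=1$.

Suppose that all $d_i\geq2$. The case $r=1$ is clear, and finitely many $k$ may be ignored. For a non-special system apply Proposition~\ref{nonspecial}. For a special one apply Theorem~\ref{structure}(1),(2) and Lemma~\ref{basic}(4).

Suppose that all $d_i=1$ (compare \cite[Theorem~1.13]{YZ26}). Represent $f_i$ by a matrix $A_i$. By Chevalley's theorem, the existence of a solution is a constructible condition on $(A_1^{n_1},\dots,A_r^{n_r})$. Along the ray, every polynomial in the entries of these matrices is a linear recurrence sequence in $k$. By the Skolem--Mahler--Lech theorem, its zero set is a finite union of arithmetic progressions.
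\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
For $r=1$, the set $S$ is cofinite and no vector is unbalanced. For $r\geq2$, take $n_0$ from Proposition~\ref{nonspecial} or Theorem~\ref{structure}. Then $S$ is the union of its part with $\bn\geq n_0$ and the finitely many slices $n_i=k<n_0$.

If $f_i^k\neq c$, all solutions for the slice lie in a finite set, and the slice is semi-linear. If $f_i^k=c$, the slice is the recurrence set of the system with $f_i$ deleted, and the two notions of unbalanced vector agree. So (1), (3) and the ``only if'' part of (2) follow by induction on $r$ from Proposition~\ref{nonspecial}, Theorem~\ref{structure}(3) and Corollary~\ref{test}.

For the ``if'' part of (2), consider a vector that is not unbalanced. The coordinates with $f_i^{n_i}=c$ are uniquely determined, and the remaining $d_j^{n_j}$ are all equal. So these vectors lie on finitely many rays $\ba+\N\bv$. Hence $S$ is the union of a set $S(\La)$ with $\La$ finite and of its intersections with these rays. The latter are semi-linear by Theorem~\ref{thmray}.

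Part (4) is proved in \S\ref{secexamples}.
\end{proof}

\subsection{Recurrence for polynomials}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
\textbf{Case 1.} All $d_i\geq2$. By the induction just used, it suffices to show that $\sS$ is closed for a special system of rank $\geq2$ on $\A^1$. If it is not, the type is (P) or (N). In type (P), the single point of $X\setminus\pi(A)$ is fixed by all of $M$, so $\sS=\hZ^r$.

In type (N) we use the theorem of Schmidt and Steinmetz \cite{SS95} (see \cite[Theorem~3.8 and Remark~3.9]{Zha26}). After an affine conjugacy, there is a polynomial $h=z^\rho R(z^s)$ such that the polynomials of degree $\geq2$ with the same Julia set as $f_1$ are the $\zeta h^k$, with $\zeta^s=1$ and $k\geq1$. Applying this to $f_1$ and $gf_1$ shows that every $g\in M$ is a composite of copies of $h$ and rotations $\zeta z$. If $\rho>0$, then $M$ fixes $0$. If $\rho=0$, then $\zeta x\sim x$ for all $x$, so $M$ fixes the class of any fixed point of $h$. In both cases \eqref{classes} gives $\sS=\hZ^r$, which is closed.

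\smallskip\noindent\textbf{Case 2.} All $d_i=1$. We count the identity as a translation. Suppose that no $f_i$ is a translation, and let $\alpha_i$ be its leading coefficient. Then $\bn\in S$ is a constructible condition on $(\alpha_1^{n_1},\dots,\alpha_r^{n_r})$. A subvariety of $\G_m^r$ meets a finitely generated subgroup in a finite union of cosets \cite{Lau84}, so $S$ is semi-linear. If $f_i=z+\beta_i$ for all $i$, the condition is that the $n_i\beta_i$ are equal and lie in the image of $c(z)-z$. This image is $\C$ or a point, so again $S$ is semi-linear.

Otherwise we may assume that $f_1=\alpha z$ with $\alpha\neq1$, and $f_2=z+\beta$ with $\beta\in\{0,1\}$. Let $\La$ be the set of solutions for the vectors with $f_1^{n_1}\neq c$ and $f_2^{n_2}\neq c$.

Suppose that $\La$ is infinite. Then $\beta=1$, $\alpha$ is not a root of unity, and $c(z)/z$ and $c(z)-z$ are non-constant. All but finitely many $\la\in\La$ equal $n_2/(\alpha^{n_1}-1)$ and are roots of $c(z)-z-n_2$. So they lie in a fixed finitely generated, integrally closed subring of $\C$ containing $\alpha^{\pm1}$. Thus the curve $y=c(z)/z$ in $\A^1\times\G_m$ has infinitely many integral points $(\la,\alpha^{n_1})$. By Siegel's theorem over finitely generated rings \cite{Lan60}, it has at most two points at infinity. So $c(z)/z$ has only one zero or pole in $\C$. This gives (b), and in particular $\deg c\neq1$. (A similar use of Siegel's theorem is credited to Xie in \cite[\S4.3]{Zha26}.)

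In this situation $S$ is not semi-linear. Indeed, $\min(n_1,n_2)$ is unbounded on $S$. If $S$ were semi-linear, it would contain a ray on which both $n_1$ and $n_2$ tend to infinity. Along that ray the points $(\alpha^{n_1},n_2)$ are Zariski dense in $\A^2$. But for $n_2>0$ they lie on the curve parametrized by $(c(z)/z,\,c(z)-z)$.

It follows that $\La$ is finite if $\deg c=1$. Then $S$ is the union of $S(\La)$ and the sets $Z_{\{i\}}\times S_{\{1,\dots,r\}\setminus\{i\}}$ for $i=1,2$, so it is semi-linear by induction on $r$. If $\deg c\neq1$, then $\La$ is the set of all solutions, and $S$ is semi-linear exactly when $\La$ is finite. Since (b) and (c) together force $\alpha\neq1$, we conclude that $S$ fails to be semi-linear exactly when (b) and (c) hold.

\smallskip\noindent\textbf{Case 3.} Both kinds of degree occur. In \eqref{split}, the set $S_J$ is semi-linear by Case 1. So $S$ is semi-linear if $Z_J=\emptyset$ or $S_I$ is semi-linear. If $Z_J\neq\emptyset$, which is condition (a), then $S_I$ is a slice of $S$. The theorem now follows from Case 2.
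\end{proof}

\subsection{Examples}\label{secexamples}
We prove Theorem~\ref{thmcrit}(4). Here $X=\P^1$, $\bn=(m,n)$, $\omega=e^{2\pi i/3}$, and $v_p$ is the $p$-adic valuation. In each example the slices of $S$ with $m$ fixed have no common eventual period, so $S$ is not semi-linear.

\begin{Eg}[Types (P) and (N)]
Let $c=\omega z$ and $f_1=f_2=f$, where
\[f=z^{-2}\qquad\text{or}\qquad f=\frac{z^3+1}{z^2(z^3-1)}.\]
The second map is non-exceptional, since its periodic critical point $0$ is not totally ramified. Both maps commute with $c$ and exchange $0$ and $\infty$.

Let $m,n$ be odd and $d=\gcd(m,n)$. A solution $\la$ lies in $\C^\times$, and computing $f^{mn/d}(\la)$ in two ways gives $m/d\equiv n/d\pmod3$. Conversely, if $m/d\equiv n/d\equiv e\pmod 3$, then $e^2\equiv1$, and any root of $f^d(\la)=\omega^e\la$ is a solution. So for odd $n$ we have $(3^k,n)\in S$ if and only if $n\equiv3^k\pmod{3^{k+1}}$.
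\end{Eg}

\begin{Eg}[Type (L1)]
Let $\sO$ be the ring of integers of $\Q(\sqrt{-7})$ and $E=\C/\sO$. On $E/\{\pm1\}$, let $f_1=f_2$ be induced by $5x$, and $c$ by $\sqrt{-7}\,x+\frac12$. The equations are
\[(5^m-u_1\sqrt{-7})x=(5^n-u_2\sqrt{-7})x=\tfrac12,\qquad u_1,u_2\in\{\pm1\}.\]
Identify $\sO\otimes\Z_2$ with $\Z_2^2$ so that $\sqrt{-7}=(s,-s)$ with $s\equiv1\pmod4$, and write $s=5^\theta$ with $\theta\in\Z_2\setminus\Z$. The equations are soluble exactly when the two coefficients have equal valuations in each factor. Since $v_2(5^m+s)=1$ and $v_2(5^m-s)=2+v_2(m-\theta)$, we get
\[S=\{(m,n)\colon v_2(m-\theta)=v_2(n-\theta)\}.\]
\end{Eg}

\begin{Eg}[Type (L2)]
Let $E=\C/\Z[\omega]$. On $E/\{\pm1\}$, let $f_1,f_2,c$ be induced by
\[5\omega x+\tfrac12,\qquad(1+4\omega)\omega x+\tfrac\omega2,\qquad\omega x.\]
For $m\equiv n\equiv1\pmod3$, the equations are
\[(5^m-u_1)\omega x=\tfrac12,\qquad((1+4\omega)^n-u_2)\omega x=\tfrac\omega2.\]
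Put $Q=1+2\Z_2[\omega]$. They are soluble exactly when the second coefficient divided by the first lies in $\omega Q$. For $\beta\in\{1,\omega\}$ and $k\geq1$, we have $(1+4\beta)^k+1\in2Q$ and $(1+4\beta)^k-1\in4k\beta Q$. So only $u_1=u_2=1$ is possible, and for these $m,n$ we have $(m,n)\in S$ if and only if $v_2(m)=v_2(n)$.
\end{Eg}

\end{document}
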